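\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\hQ}{\widehat Q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
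\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\sd}{\mathsf d}
\newcommand{\ba}{{\bar\alpha}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A direct proof of estimates for higher order parabolic systems]{A direct proof of $L_\infty$ and Schauder estimates for higher order parabolic systems with piecewise DMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior $L_\infty$ and Schauder estimates of Dong, Li, and Xu for higher-order parabolic systems whose coefficients are of piecewise Dini mean oscillation or piecewise H\"older continuous. At each point we freeze the coefficients to one function of one variable, which serves at all scales, and we test the system with a solution of the frozen adjoint system. The argument rests on the energy method. It uses no weak type estimate, no Campanato iteration, and no $L_p$ theory.
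\end{abstract}

\maketitle

\section{Introduction and main results}

We study the interior regularity of $\mathbb C^n$-valued solutions of
\begin{equation}\label{sys}
\bu_t+(-1)^m\sum_{|\alpha|,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta\bu)=\sum_{|\alpha|\le m}D^\alpha\bff_\alpha\quad\text{in }\cQ=(-T,0)\times\cD,
\end{equation}
where $\cD\subset\mathbb R^d$ is a bounded domain and $d\ge2$. The coefficients are measurable $n\times n$ matrices such that, for some $\nu,\Lambda>0$,
\begin{equation}\label{ell}
|A^{\alpha\beta}|\le\Lambda,\qquad \sum_{|\alpha|=|\beta|=m}\mathfrak R(A^{\alpha\beta}\xi_\beta,\xi_\alpha)\ge\nu|\xi|^2\quad\text{for all }\xi_\alpha\in\mathbb C^n.
\end{equation}
The cylinder $\cQ$ is divided into subdomains $\cQ_1,\dots,\cQ_M$, which may move in time. The coefficients and the data may jump across the interfaces.

Dong, Li, and Xu \cite{DLX} proved that $D^m\bu$ is bounded and piecewise continuous when the coefficients and data are of piecewise Dini mean oscillation (DMO). They also proved Schauder estimates in the piecewise H\"older case. Their bounds do not depend on the distance between the interfaces. The purpose of this paper is to give a simpler proof of both theorems.

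For $m=1$, such problems come from composite materials. Flat laminates were studied in \cite{CKV}, and later in \cite{D12}. Gradient bounds that are uniform in the distance between curved interfaces go back to Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}. The DMO condition adds a difficulty: the error made by freezing the coefficients is controlled only in $L_1$, where singular integrals are unbounded. Dong and S.~Kim \cite{DK17} overcame this with a weak type $(1,1)$ estimate and a Campanato iteration in $L_q$, $q<1$. Dong and Xu \cite{DX19,DX21} carried that method over to composites, and \cite{DLX} extends it to order $2m$. The proof in \cite{DLX} also uses the $L_p$ theory of Dong and D.~Kim \cite{DK11}, a flattening and piecewise mollification argument to remove an a priori assumption, and a second iteration for the regularity in time.

Our proof replaces these tools by three observations.
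\begin{enumerate}
\item If a function is close to a function of $x_d$ on each cylinder with a given vertex, then a single function of $x_d$ works for all these cylinders (Lemma~\ref{glue}). The coefficients are therefore frozen only once at each point.
\item It is enough to compare smooth averages of the solution. The difference of two averages equals the freezing error paired with the derivatives of an adjoint solution. These derivatives are bounded (Lemma~\ref{dual}), so an $L_1$ bound on the error suffices.
\item Closeness to functions of one variable survives ordinary mollification, although the piecewise structure does not. The a priori estimate thus applies directly to smooth approximations.
\end{enumerate}
The regularity in time then follows from Taylor's formula.

Several ingredients are adapted from earlier work, and we include their proofs. Lemma~\ref{lam} is a version of \cite[Lemma 2.1]{DLX}, proved by tangential differentiation as in \cite{CKV} and \cite[Sections 3--4]{DK11}. The duality in Lemma~\ref{dual} is the one used in \cite{DK17,DLX} to verify H\"ormander's condition, and the corrector $\bu_1$ in Lemma~\ref{aver} is taken from \cite{DLX}. The closest precedent that we know for Lemma~\ref{glue} is in Dong, Kim, and Lee \cite[Lemma 3.3]{DKL}, where averages of the coefficients over dyadic balls are glued along the time axis. Lemma~\ref{geom} rests on the fact, used in \cite{LV,DX19,DX21}, that nearby interfaces are almost parallel. Mollifications of the solution were used to prove Schauder estimates by Trudinger \cite{T}. The appendix follows the duality method of Brezis \cite{B}.

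We now fix the notation. For $z=(t,x)=(t,x',x_d)$, put $|z|=\max\{|t|^{1/(2m)},|x|\}$ and
\[
Q_r(z)=(t-r^{2m},t)\times B_r(x),\qquad \hQ_r(z)=(t-r^{2m},t+r^{2m})\times B_r(x).
\]
A prime marks the corresponding sets in the variables $(t,x')$, and we omit $z$ when $z=0$. We write $[\,\cdot\,]_{\mathcal C^\delta}$ and $\|\cdot\|_{\mathcal C^\delta}$ for the H\"older seminorm and norm in the metric $|z-z_0|$. The $\gamma$-H\"older seminorm on a set $S$ in $t$ alone is denoted by $\langle\,\cdot\,\rangle_{\gamma;S}$.

\begin{definition}
A \emph{Dini function} is a continuous nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$ and $\int_0^1\omega(s)\,ds/s<\infty$. We extend it by $\omega(s)=\omega(1)$ for $s>1$. A function $g$ is \emph{piecewise DMO} if there is a Dini function $\omega_g$ such that
\[
\inf_{\hat g}\fint_{Q_r(z)}|g-\hat g|\le\omega_g(r)\quad\text{whenever }Q_r(z)\subset\cQ,\ r\le1,
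\]
where $\hat g$ ranges over the functions that are constant on each $\cQ_j$.
\end{definition}

For a Dini function $\omega$, set
\[
\tilde\omega(r)=\int_1^\infty\frac{\omega(rs)}{s^2}\,ds=r\int_r^\infty\frac{\omega(s)}{s^2}\,ds.
\]
This is again a Dini function, and
\begin{equation}\label{tilde}
\omega\le\tilde\omega,\qquad \frac{\tilde\omega(r)}r\text{ is nonincreasing},\qquad \int_0^1\tilde\omega(s)\frac{ds}s=\int_0^1\omega(s)\frac{ds}s+\omega(1).
\end{equation}

The interfaces are assumed to be $C^{1,\mathrm{Dini}}$ in $x$ and $C^{\gamma_0}$ in $t$, with $\gamma_0>\frac1{2m}$. As in \cite[Section 3]{DLX}, this means the following. There are constants $R_0\in(0,1]$ and $L$, and a Dini function $\omega_0$, such that in each cylinder $Q_R(z)\subset\cQ$ with $R\le R_0$, after a rotation, the interfaces are graphs $x_d=h_i(t,x')$ over $Q'_R(t,x')$. Here $h_1<\dots<h_l$, $l\le M$, and
\begin{equation}\label{graphs}
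\begin{gathered}
|D_{x'}h_i|\le L,\qquad |D_{x'}h_i(t,x')-D_{x'}h_i(t,y')|\le\omega_0(|x'-y'|),\\
|h_i(t,x')-h_i(s,x')|\le L|t-s|^{\gamma_0}.
\end{gathered}
\end{equation}
The graphs cut the cylinder into \emph{layers}, each of which lies in one $\cQ_j$. No lower bound on $h_{i+1}-h_i$ is assumed. The geometry enters through
\begin{equation}\label{sigma}
\sigma(r)=\inf_{0<R\le1}\Big(\frac rR+\omega_0(R)\Big)+r^{2m\gamma_0-1},\qquad 0\le r\le1.
\end{equation}
The choice $R=\sqrt r$ shows that $\sigma$ is a Dini function. Moreover, $r\le\sigma(r)$, $\omega_0(r)\le N\sigma(r)$, and $\sigma(2r)\le N\sigma(r)$ for $r\le1$.

A weak solution in $\cH^m_p(\cQ)$ is a function with $D^\beta\bu\in L_p(\cQ)$, $|\beta|\le m$, that satisfies \eqref{sys} in the sense of distributions. Let $\ba=me_d$, and define
\[
\bJ_\alpha=\sum_{|\beta|\le m}A^{\alpha\beta}D^\beta\bu-(-1)^m\bff_\alpha,\qquad \bU=\bJ_\ba,\qquad \bV=(\widetilde D^\alpha\bu,\bU),
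\]
where $\widetilde D^\alpha\bu$ lists the derivatives of order $m$ other than $D_d^m\bu$. Then \eqref{sys} reads $\bu_t+(-1)^m\sum_\alpha D^\alpha\bJ_\alpha=0$. By \eqref{ell}, $A^{\ba\ba}$ has a bounded inverse, and
\begin{equation}\label{recover}
D_d^m\bu=(A^{\ba\ba})^{-1}\Big(\bU+(-1)^m\bff_\ba-\sum_{|\beta|\le m,\,\beta\ne\ba}A^{\ba\beta}D^\beta\bu\Big).
\end{equation}
Finally, we write $A=(A^{\alpha\beta})_{|\alpha|=m,|\beta|\le m}$, $\bff=(\bff_\alpha)_{|\alpha|=m}$, and
\[
\cQ^\varepsilon=(-T+\varepsilon,0)\times\{x\in\cD:\operatorname{dist}(x,\partial\cD)>\varepsilon\}.
\]

\begin{theorem}\label{thm1}
Let $\varepsilon\in(0,1)$ and $p\in[1,\infty)$. Suppose that $A$ and $\bff$ are piecewise DMO and that $\bff_\alpha\in L_\infty(\cQ)$ for $|\alpha|\le m$. Let $\bu\in\cH^m_p(\cQ)$ be a weak solution of \eqref{sys}, and put
\[
\cE_1=\|\bV\|_{L_1(\cQ)}+\|\bu\|_{L_p(\cQ)}+\sum_{|\alpha|\le m}\|\bff_\alpha\|_{L_\infty(\cQ)}+\int_0^1\tilde\omega_\bff(s)\frac{ds}s.
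\]
Then for each $j$ the derivatives $D^\beta\bu|_{\cQ_j}$, $|\beta|\le m$, extend continuously to $\overline{\cQ_j}\cap\cQ^\varepsilon$, and
\begin{equation}\label{main1}
\sum_{|\beta|\le m}\|D^\beta\bu\|_{L_\infty(\cQ^\varepsilon)}+\langle\bu\rangle_{1/2;\cQ^\varepsilon}\le N\cE_1.
\end{equation}
In particular, $\bu\in C^{1/2,m}(\overline{\cQ_j}\cap\cQ^\varepsilon)$. Moreover, each $z_0\in\cQ^\varepsilon$ has an orthonormal coordinate system in which
\begin{equation}\label{main2}
|\bV(z_0)-\bV(z)|\le N\int_0^{|z-z_0|}\big(\cE_1\tilde\omega_A(s)+\cE_1\tilde\sigma(s)+\tilde\omega_\bff(s)\big)\frac{ds}s\quad\text{for all }z\in\cQ^\varepsilon.
\end{equation}
On an interface, either one-sided value of $\bV$ may be used. The constant $N$ depends only on $n,d,m,M,\nu,\Lambda,\varepsilon,\omega_A$, and $R_0,L,\omega_0,\gamma_0$.
\end{theorem}

\begin{theorem}\label{thm2}
In the setting of Theorem~\ref{thm1}, let $\delta,\mu\in(0,1]$. Suppose that $\omega_0(r)=Lr^\mu$ and that $A,\bff\in\mathcal C^\delta(\overline{\cQ_j})$ for each $j$. Put $\delta'=\min\{\delta,\frac\mu{1+\mu},2m\gamma_0-1\}$ and
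\[
\cE_2=\|\bV\|_{L_1(\cQ)}+\|\bu\|_{L_p(\cQ)}+\sum_{j=1}^M\|\bff\|_{\mathcal C^\delta(\overline{\cQ_j})}+\sum_{|\alpha|<m}\|\bff_\alpha\|_{L_\infty(\cQ)}.
\]
Then for $z_0,z\in\cQ^\varepsilon$, in the coordinate system of $z_0$,
\begin{equation}\label{main3}
|\bV(z_0)-\bV(z)|\le N\cE_2|z-z_0|^{\delta'}.
\end{equation}
In addition,
\begin{equation}\label{main4}
\|D^m\bu\|_{L_\infty(\cQ^\varepsilon)}+\langle\bu\rangle_{\frac{m+\delta'}{2m};\cQ^\varepsilon}\le N\cE_2.
\end{equation}
Here the dependence of $N$ on $\omega_A$ is through $\delta$ and the norms $\|A\|_{\mathcal C^\delta(\overline{\cQ_j})}$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.1 and 1.2]{DLX}. There the geometric modulus is included in $\tilde\omega_A$, the weight $s^{-2}$ is replaced by a discrete form of the larger weight $s^{-1-\gamma}$ with $\gamma<1$, and a term $N\cE_1|z-z_0|^\gamma$ is added to \eqref{main2}. The dependence of $N$ on $\omega_A$ is recorded in \cite[Lemma 3.3]{DLX}. Our proof also covers $p=1$, which was obtained for $m=1$ in \cite{DX21}.
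\end{remark}

\section{Auxiliary estimates}\label{aux}

By identifying $\mathbb C^n$ with $\mathbb R^{2n}$, we may assume that all quantities are real. In this section $N$ depends only on $n,d,m,\nu,\Lambda$. We use two classical facts about systems satisfying \eqref{ell}; see \cite{LM,F}.

\emph{Energy estimate.} Let $\Omega$ be a ball or $\mathbb R^d$, and let $S=(t_1,t_2)\times\Omega$ with $t_2-t_1\le R^{2m}$. Suppose that $R\le4$ or that the lower-order coefficients vanish. For $\bff_\alpha\in L_2(S)$, the system \eqref{sys} has a unique solution in $L_2(t_1,t_2;H^m_0(\Omega))$ with $\bu(t_1,\cdot)=0$, and
\begin{equation}\label{energy}
\sum_{|\beta|\le m}R^{|\beta|}\|D^\beta\bu\|_{L_2(S)}\le N\sum_{|\alpha|\le m}R^{2m-|\alpha|}\|\bff_\alpha\|_{L_2(S)}.
\end{equation}
The same holds for the adjoint system with zero data at $t=t_2$.

\emph{Smoothness.} If the coefficients and data are smooth on $\overline{Q_3}$, then every weak solution in $\cH^m_2(Q_3)$ is smooth on $\overline{Q_1}$.

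Let $\bar A^{\alpha\beta}(x_d)$, $|\alpha|=|\beta|=m$, be measurable and satisfy \eqref{ell}. Define the operator $\cP_0$ and the bounded matrix $\cM=\cM(x_d)$ by
\[
\cP_0\bw=\bw_t+(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha(\bar A^{\alpha\beta}D^\beta\bw),\qquad
\cM D^m\bw=\Big(\widetilde D^\alpha\bw,\sum_{|\beta|=m}\bar A^{\ba\beta}D^\beta\bw\Big).
\]
We write $\partial^k$ for any derivative of order $k$ in $(t,x')$. These derivatives commute with $\cP_0$ and $\cM$.

\begin{lemma}\label{lam}
There is $k_0=k_0(d,m)$ such that every weak solution $\bw\in\cH^m_2(\hQ_2)$ of $\cP_0\bw=\sum_{|\alpha|=m}D^\alpha\bG_\alpha$ satisfies
\[
\sum_{|\beta|\le m}\|D^\beta\bw\|_{L_\infty(\hQ_1)}+[\cM D^m\bw]_{\mathcal C^1(\hQ_1)}\le N\|\bw\|_{L_2(\hQ_2)}+N\max_{k\le k_0}\|\partial^k\bG\|_{L_\infty(\hQ_2)}.
\]
The same is true for the adjoint operator $\cP_0^*$.
\end{lemma}

\begin{proof}
The last assertion follows from the first by reversing time. After mollifying in $(t,x')$, we may assume that all $\partial^kD^\beta\bw$, $|\beta|\le m$, are locally in $L_2$. We call a quantity \emph{controlled} if it is bounded by the right-hand side above. Only finitely many values of $k$ will be used, and this determines $k_0$.

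Let $\zeta\in C_0^\infty(\hQ_2)$ with $0\le\zeta\le1$, and write $\|\cdot\|$ for the $L_2(\hQ_2)$ norm. For an integer $i\ge0$, put $X_j=\|\zeta^{i+j}D^j\bw\|$. Testing the system with $\zeta^{2i+2m}\bw$ gives
\[
X_m\le N(X_0+\dots+X_{m-1}+\|\bG\|).
\]
Integration by parts gives $X_j^2\le NX_{j-1}(X_j+X_{j+1})$ for $0<j<m$. By induction, $X_j\le\theta X_m+N_\theta X_0$ for $j<m$ and every $\theta>0$. Hence
\begin{equation}\label{cacc}
\sum_{j\le m}\|\zeta^{i+j}D^j\bw\|\le N(\|\zeta^i\bw\|+\|\bG\|).
\end{equation}
Next we test with $\zeta^{4m}\bw_t$, and use \eqref{cacc} for $\bw$ with $i=0$ and for $\bw_t$ with $i=2m$:
\begin{align*}
\|\zeta^{2m}\bw_t\|^2&\le N(\|\zeta^mD^m\bw\|+\|\bG\|)\sum_{j\le m}\|\zeta^{2m+j}D^j\bw_t\|\\
&\le N(\|\bw\|+\|\bG\|)(\|\zeta^{2m}\bw_t\|+\|\bG_t\|).
\end{align*}
Thus $\bw_t$ and $D_{x'}\bw$ are controlled in $L_2$ on compact subsets. They solve systems of the same form, so by repetition every $\partial^kD^\beta\bw$, $|\beta|\le m$, is controlled in $L_2(\hQ_1'\times I)$, where $I=(-1,1)$. By the Sobolev inequality in $(t,x')$,
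\begin{equation}\label{lines}
\sup_{(t,x')\in\hQ_1'}\|\partial^kD^\beta\bw(t,x',\cdot)\|_{L_2(I)}\quad\text{is controlled for }|\beta|\le m.
\end{equation}

It remains to gain one derivative in $x_d$. If $|\beta|\le m$ and $\beta\ne\ba$, then $D_dD^\beta\bw$ is one of the functions in \eqref{lines}. For $\bW=\sum_{|\beta|=m}\bar A^{\ba\beta}D^\beta\bw-(-1)^m\bG_\ba$, the system says that
\[
D_d^m\bW=\sum_{j<m}D_d^j\bH_j,
\]
where each $\bH_j$ is a combination, with bounded coefficients, of $\partial^kD^\beta\bw$ and $\partial^k\bG$ with $k,|\beta|\le m$. For fixed $(t,x')$, the function $\bW$ is therefore the sum over $j$ of the $(m-j)$-fold primitives of $\bH_j$, plus a polynomial of degree less than $m$. Consequently,
\begin{equation}\label{ode}
\|D_d\bW\|_{L_q(I)}\le N\|\bW\|_{L_2(I)}+N\sum_{j<m}\|\bH_j\|_{L_q(I)},\qquad q=2,\infty.
\end{equation}
By \eqref{lines} and \eqref{ode} with $q=2$, the functions $\bW$ and $D^\beta\bw$, $\beta\ne\ba$, are controlled in $H^1(I)$, and hence in $L_\infty$. Since $\bar A^{\ba\ba}$ has a bounded inverse, so is $D_d^m\bw$. The same argument applied to $\partial^k\bw$ controls every $\partial^kD^\beta\bw$, $|\beta|\le m$, in $L_\infty(\hQ_1'\times I)$. Together with \eqref{ode} for $q=\infty$, this controls all first derivatives of $\cM D^m\bw$.
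\end{proof}

We call $\psi\in C_0^\infty(Q_r(z_0))$ an \emph{atom} on $Q_r(z_0)$ if $\int\psi=0$ and the function $r^{d+2m}\psi(t_0+r^{2m}t,x_0+rx)$ has $C^{k_0}$ norm at most $1$.

\begin{lemma}\label{dual}
Let $S=(t_1,0)\times\mathbb R^d$ and $\bF_\alpha\in L_2(S)$. Let $\bv\in\cH^m_2(S)$ solve $\cP_0\bv=\sum_{|\alpha|\le m}D^\alpha\bF_\alpha$ with $\bv(t_1,\cdot)=0$. Then for every atom $\psi$ on $Q_r\subset S$,
\[
\Big|\int\psi\,\cM D^m\bv\Big|\le N\sum_{|\alpha|\le m}\int_S\frac{r\,|\bF_\alpha(z)|}{(r+|z|)^{d+m+|\alpha|+1}}\,dz.
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Fix a constant unit vector $\mathbf c$. Let $\bphi$ be the energy solution of
\[
\cP_0^*\bphi=(-1)^m\sum_{|\beta|=m}D^\beta\big(\psi\,(\cM^\top\mathbf c)_\beta\big)\quad\text{in }\mathbb R^{d+1},\qquad \bphi=0\quad\text{for }t\ge0.
\]
For every $\bv$ as in the statement,
\begin{equation}\label{pair}
\int\psi\,\mathbf c\cdot\cM D^m\bv=\sum_{|\alpha|\le m}(-1)^{|\alpha|}\int\bF_\alpha\cdot D^\alpha\bphi.
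\end{equation}
It therefore suffices to show that
\begin{equation}\label{decay}
|D^\alpha\bphi(z)|\le N(1+|z|)^{-(d+m+|\alpha|+1)},\qquad|\alpha|\le m.
\end{equation}
In $\hQ_4$ this follows from \eqref{energy} and Lemma~\ref{lam}, because $\psi\cM^\top\mathbf c$ is smooth in $(t,x')$.

Let $|z_1|=R\ge4$, and let $\bF\in L_2$ vanish outside $\hQ_{R/2}(z_1)$. Solve $\cP_0\bw=\bF$ with zero data at $t=-(2R)^{2m}$. By \eqref{energy}, $\|\bw\|_{L_2(\hQ_{2R})}\le NR^{2m}\|\bF\|_{L_2}$. Since $\cP_0\bw=0$ in $\hQ_{R/2}$ and $\psi$ has mean zero, \eqref{pair} and the rescaled Lemma~\ref{lam} give
\[
\Big|\int\bF\cdot\bphi\Big|\le N[\cM D^m\bw]_{\mathcal C^1(\hQ_{R/4})}\le NR^{m-1-\frac{d+2m}2}\|\bF\|_{L_2}.
\]
Hence $\big(\fint_{\hQ_{R/2}(z_1)}|\bphi|^2\big)^{1/2}\le NR^{-(d+m+1)}$. As $\cP_0^*\bphi=0$ in $\hQ_{R/2}(z_1)$, another application of Lemma~\ref{lam} yields \eqref{decay} in $\hQ_{R/4}(z_1)$.
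\end{proof}

For a unit vector $e$, we measure the distance from $g$ to the functions of $e\cdot x$ by the seminorm
\[
\Theta_e(g;z_0,s)=\inf_{\bar g}\fint_{Q_s(z_0)}|g(t,x)-\bar g(e\cdot x)|\,dx\,dt.
\]
The next lemma says that $\bar g$ can be chosen independently of $s$.

\begin{lemma}\label{glue}
Let $g\in L_\infty(Q_1)$, and suppose that $\Theta_{e_d}(g;0,s)\le\omega(s)$ for $0<s\le1$, where $\omega$ is nondecreasing. Then there is a function $\bar g(x_d)$ on $\mathbb R$, whose values are averages of values of $g$, such that
\[
\fint_{Q_s}|g-\bar g|\le N\omega(4s)\quad\text{for all }0<s\le1/2.
\]
\end{lemma}

\begin{proof}
For $k\ge1$, let $s_k=2^{-k}$, $I_k=(-s_k,s_k)$, and $P_k=Q'_{s_k}\times I_k$, so that $Q_{s_k}\subset P_k\subset Q_{2s_k}$. For $x_d\in I_k$, let $g_k(x_d)$ be the average of $g(\cdot,\cdot,x_d)$ over $Q'_{s_k}$. This averaging fixes functions of $x_d$ and does not increase the $L_1(P_k)$ norm. Therefore
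\[
\fint_{P_k}|g-g_k|\le N\omega(2s_k),\qquad\text{and hence}\qquad \int_{I_{k+1}}|g_{k+1}-g_k|\,dx_d\le Ns_k\,\omega(2s_k).
\]
Set $\bar g=g_k$ on $I_k\setminus I_{k+1}$, and $\bar g=\fint_{Q_1}g$ outside $I_1$. Almost everywhere on $I_k$ we have $\bar g-g_k=\sum_{j\ge k}(g_{j+1}-g_j)1_{I_{j+1}}$. Thus
\[
\int_{I_k}|\bar g-g_k|\,dx_d\le N\sum_{j\ge k}s_j\,\omega(2s_j)\le Ns_k\,\omega(2s_k),
\]
and so $\fint_{P_k}|g-\bar g|\le N\omega(2s_k)$. Now choose $k$ with $s_{k+1}<s\le s_k$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We begin with the continuity of the derivatives of order less than $m$. Fix $\chi\in C_0^\infty(B_1)$ such that $\int\chi P=P(0)$ for every polynomial $P$ of degree less than $m$. Such a function exists with support in any prescribed ball in $B_1$: multiply a nonnegative bump function by a suitable polynomial.

\begin{lemma}\label{time}
Let $\bu$ solve \eqref{sys} in $Q_R(z_0)$, $R\le1$, and suppose that all $D^\beta\bu$ and $\bff_\alpha$, $|\alpha|,|\beta|\le m$, are bounded there by $\cK$. Let $Q_r(t_2,x)\subset Q_R(z_0)$, $t_1=t_2-r^{2m}$, and $\bw=\bu(t_2,\cdot)-\bu(t_1,\cdot)$. Then for $|\beta|<m$,
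\begin{equation}\label{taylor}
\begin{split}
r^{|\beta|}|D^\beta\bw(x)|\le{}& Nr^m\int_{\supp\chi}\int_0^1|D^m\bw(x+\theta ry)|\,d\theta\,dy\\
&+\Big|\sum_{|\alpha|\le m}(-r)^{-|\alpha|}\int_{t_1}^{t_2}\!\!\int\bJ_\alpha(t,x+ry)\,D^{\alpha+\beta}\chi(y)\,dy\,dt\Big|.
\end{split}
\end{equation}
In particular, $|D^\beta\bw(x)|\le N\cK r^{m-|\beta|}$, and
\begin{equation}\label{lip}
|D^\beta\bu(z)-D^\beta\bu(z_0)|\le N\cK|z-z_0|\quad\text{for }z\in Q_R(z_0),\ |\beta|<m.
\end{equation}
\end{lemma}

\begin{proof}
By the system, $\bu$ is weakly continuous in $t$ on the closed time interval, so every time slice is in $W^m_\infty$ with the same bound. Expand $D^\beta\bw(x+ry)$ about $y=0$ to order $m-1-|\beta|$, with integral remainder, and integrate against $\chi(y)$. The Taylor polynomial contributes $D^\beta\bw(x)$, and the remainder gives the first term in \eqref{taylor}. The second term comes from
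\[
\int D^\beta\bw(x+ry)\chi(y)\,dy=(-r)^{-|\beta|}\int\bw(x+ry)D^\beta\chi(y)\,dy
\]
and $\bu_t=-(-1)^m\sum_\alpha D^\alpha\bJ_\alpha$. Both terms are at most $N\cK r^m$. To obtain \eqref{lip}, move from $z_0$ to $z$ first in time and then in space.
\end{proof}

Next we localize. Let $z_0\in\cQ^\varepsilon$ and $\lambda=\min\{R_0,\varepsilon\}/8$, and put
\[
\bar z=\big(\min\{t_0+(\lambda/32)^{2m},0\},x_0\big).
\]
We map $Q_{4\lambda}(\bar z)\subset\cQ^{\varepsilon/2}$ onto $Q_4$ by a translation, a rotation, and a parabolic dilation, so that \eqref{graphs} holds in $Q_4'$. A rotation preserves the form of \eqref{sys} and changes the constants by bounded factors. The dilation does not worsen any hypothesis, since $\lambda\le1$ and $2m\gamma_0>1$. In the new variables, $Q_{1/8}$ contains every point of $\cQ$ at distance less than $1/32$ from $z_0$. By \eqref{recover} and the interpolation inequality for intermediate derivatives on a ball,
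\begin{equation}\label{defE}
E:=\sum_{|\beta|\le m}\|D^\beta\bu\|_{L_1(Q_4)}+\sum_{|\alpha|\le m}\|\bff_\alpha\|_{L_\infty(Q_4)}+\int_0^1\tilde\omega_\bff(s)\frac{ds}s\le N\cE_1.
\end{equation}

For a unit vector $e$, let $\bV_e$ be the quantity $\bV$ computed in an orthonormal frame whose last vector is $e$. Its entries are linear combinations of $D^\alpha\bu$ and $\bJ_\alpha$, $|\alpha|=m$, with coefficients that are polynomials in the frame. For example, the last entry is $\sum_{|\alpha|=m}e^\alpha\bJ_\alpha$. Given a frame for $e$, we can therefore choose one for another unit vector $\hat e$ so that
\begin{equation}\label{rotate}
|\bV_e-\bV_{\hat e}|\le N|e-\hat e|\sum_{|\alpha|=m}(|D^\alpha\bu|+|\bJ_\alpha|).
\end{equation}

\begin{lemma}\label{geom}
To each $z\in Q_1$ one can assign a set of unit vectors, called \emph{admissible at $z$}, and a member $e(z)$ of that set, with the following properties.
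\begin{enumerate}
\item[(i)] If $e$ is admissible at $z$ and $g$ is constant on each layer, then
\[
\Theta_e(g;z,s)\le N\sigma(s)\sup|g|\quad\text{for }0<s\le2.
\]
\item[(ii)] For $z_0,z_1\in Q_1$, some vector $\hat e$ admissible at $z_1$ satisfies $|\hat e-e(z_0)|\le N\sigma(|z_0-z_1|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there is no interface, we declare all unit vectors admissible. Otherwise, let $\sd_i(z)=|x_d-h_i(t,x')|$ and $\sd=\min_i\sd_i$. These functions are Lipschitz in the parabolic metric. Let $\bn_i(z)$ be the upward unit normal to the graph of $h_i(t,\cdot)$ above $x'$. We claim that for $z=(t,x)$ and $\hat z=(\tau,y)$ in $Q_1$,
\begin{equation}\label{normals}
|\bn_k(z)-\bn_i(\hat z)|\le N\sigma(\rho),\qquad\text{where }\rho=|z-\hat z|+\sd_k(z)+\sd_i(\hat z).
\end{equation}
We may assume that $k\ge i$ and $\rho\le1$. The function $h=h_k(t,\cdot)-h_i(\tau,\cdot)$ satisfies $h\ge-L\rho$ and $h(x')\le N\rho$. Moving a distance $R\le1$ from $x'$ in the direction of $-Dh(x')$, we find
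\[
-L\rho\le N\rho-R|Dh(x')|+2R\,\omega_0(R).
\]
Thus $|Dh(x')|\le N\sigma(\rho)$. Since also $|D_{x'}h_i(\tau,x')-D_{x'}h_i(\tau,y')|\le\omega_0(\rho)$, the claim follows.

Let $e(z)=\bn_k(z)$ for an index $k$ with $\sd_k(z)=\sd(z)$. Put $r=|z_0-z_1|$. Since $\sd(z_0)\le\sd_i(z_1)+Nr$, \eqref{normals} gives a constant $N_0$ such that
\begin{equation}\label{normals2}
|e(z_0)-\bn_i(z_1)|\le N_0\,\sigma(r+\sd_i(z_1))\quad\text{for all }i.
\end{equation}
We call $e$ admissible at $z$ if $|e-\bn_i(z)|\le N_0\,\sigma(2\sd_i(z))$ for all $i$. By \eqref{normals2} with $r=0$, the vector $e(z)$ is admissible at $z$. The same inequality proves (ii): take $\hat e=e(z_0)$ if $\sd(z_1)\ge r$, and $\hat e=e(z_1)$ otherwise.

In (i), the case $s\ge1$ is trivial because $\sigma(1)\ge1$. As $\Theta_e$ is a seminorm, it suffices to treat $g=1_{\{x_d>h_i\}}$, where the graph of $h_i$ meets $Q_s(z)$. Then $\sd_i(z)\le Ns$, so $|e-\bn_i(z)|\le N\sigma(s)$. By \eqref{graphs}, the part of the graph in $Q_s(z)$ lies within distance $s\omega_0(s)+Ls^{2m\gamma_0}\le Ns\sigma(s)$ of a time-independent hyperplane with normal $\bn_i(z)$. Hence it lies within $Ns\sigma(s)$ of a hyperplane $e\cdot x=c$. Outside this slab, $g$ agrees in $Q_s(z)$ with a function of $e\cdot x$.
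\end{proof}

In the definition of piecewise DMO we may assume that $|\hat g|\le\|g\|_{L_\infty(Q_4)}$, by projecting its values onto a ball. Lemma~\ref{geom}(i) then shows that for $z\in Q_1$, $e$ admissible at $z$, and $0<s\le2$,
\begin{equation}\label{H}
\Theta_e(A;z,s)\le a(s),\qquad\Theta_e(\bff;z,s)\le b(s),
\end{equation}
where
\begin{equation}\label{ab}
a=N(\omega_A+\sigma),\qquad b=N(\omega_\bff+E\sigma).
\end{equation}

The next two lemmas use only \eqref{H} and make no reference to subdomains. In them, $a$ and $b$ are arbitrary Dini functions with $a(s)\ge s$ on $[0,1]$. Fix $\eta\in C_0^\infty(Q_1)$ with $\eta\ge0$ and $\int\eta=1$, and write
\[
\eta_r(t,x)=r^{-d-2m}\eta(r^{-2m}t,r^{-1}x),\qquad g^{(r)}(z)=\int g(z+\xi)\,\eta_r(\xi)\,d\xi.
\]

\begin{lemma}\label{aver}
Suppose that \eqref{H} holds at $z_0$, for one vector $e$ and all $s\le1$. Let $\bu$ solve \eqref{sys} in $Q_R(z_0)$, $R\le1$, with
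\[
\cK:=\sum_{|\beta|\le m}\|D^\beta\bu\|_{L_\infty(Q_R(z_0))}+\sum_{|\alpha|\le m}\|\bff_\alpha\|_{L_\infty(Q_1(z_0))}<\infty.
\]
Then for $r\le R/2$ and every atom $\psi$ on $Q_r(z_0)$,
\begin{equation}\label{atom}
\Big|\int\psi\,\bV_e\Big|\le N\big(\cK\tilde a(r)+\tilde b(r)+\cK rR^{-2m-1}\big).
\end{equation}
Moreover, the limit $\bV_e^{(0)}(z_0)=\lim_{s\to0}\bV_e^{(s)}(z_0)$ exists, and
\begin{equation}\label{tele}
|\bV_e^{(0)}(z_0)-\bV_e^{(r)}(z_0)|\le N\int_0^r\big(\cK\tilde a(s)+\tilde b(s)\big)\frac{ds}s+N\cK rR^{-2m-1}.
\end{equation}
Here $N=N(n,d,m,\nu,\Lambda)$.
\end{lemma}

\begin{proof}
We may assume that $z_0=0$ and $e=e_d$. Let $\bar A(x_d)$ and $\bar\bff(x_d)$ be given by Lemma~\ref{glue}. As averages, they inherit \eqref{ell} and the bound on $\bff$. For $|\alpha|=m$, set
\[
\bg_\alpha(x_d)=\sum_{|\beta|<m}\bar A^{\alpha\beta}D^\beta\bu(0)-(-1)^m\bar\bff_\alpha,\qquad
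\bR_\alpha=\bJ_\alpha-\sum_{|\beta|=m}\bar A^{\alpha\beta}D^\beta\bu-\bg_\alpha.
\]
For $|\alpha|<m$, set $\bR_\alpha=\bJ_\alpha$. All the $\bR_\alpha$ are bounded by $N\cK$ in $Q_R$. By Lemma~\ref{glue} and \eqref{lip},
\begin{equation}\label{error}
\fint_{Q_s}|\bR_\alpha|\le N\big(\cK a(4s)+b(4s)\big)\quad\text{for }|\alpha|=m,\ s\le R/2.
\end{equation}
Let $\bu_1(x_d)$ be the $m$-fold primitive, starting from $0$, of $-(\bar A^{\ba\ba})^{-1}\bg_\ba$. If $|\alpha|=m$ and $\alpha\ne\ba$, then $D^\alpha$ annihilates functions of $x_d$. Therefore
\[
\cP_0(\bu-\bu_1)=(-1)^{m+1}\sum_{|\alpha|\le m}D^\alpha\bR_\alpha,\qquad\cM D^m(\bu-\bu_1)=\bV-(0,\bR_\ba).
\]

Take a standard cutoff $\zeta\in C_0^\infty(\hQ_R)$ with $\zeta=1$ on $\hQ_{R/2}$, and let $\bv=\zeta(\bu-\bu_1)$ for $t<0$. By the Leibniz rule, $\cP_0\bv=\sum_{|\alpha|\le m}D^\alpha\bF_\alpha$, where
\[
|\bF_\alpha|=|\bR_\alpha|\ \text{ in }Q_{R/2},\qquad|\bF_\alpha|\le N\cK R^{-2m}\ \text{ in }Q_R\setminus Q_{R/2},\qquad\bF_\alpha=0\ \text{ elsewhere}.
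\]
We apply Lemma~\ref{dual} to $\bv$. The region $Q_R\setminus Q_{R/2}$ contributes at most $N\cK rR^{-2m-1}$. In $Q_{R/2}$, the terms with $|\alpha|<m$ contribute at most $N\cK r(1+\log(1/r))$. This is at most $N\cK\tilde a(r)$, since $a(s)\ge s$ on $[0,1]$. For $|\alpha|=m$, Fubini's theorem, \eqref{error}, and \eqref{tilde} give
\begin{align*}
\int_{Q_{R/2}}\frac{r\,|\bR_\alpha|\,dz}{(r+|z|)^{d+2m+1}}
&\le Nr\int_r^\infty\Big(\int_{Q_s\cap Q_{R/2}}|\bR_\alpha|\Big)\frac{ds}{s^{d+2m+2}}\\
&\le Nr\int_r^\infty\big(\cK a(4s)+b(4s)\big)\frac{ds}{s^2}\le N\big(\cK\tilde a(r)+\tilde b(r)\big).
\end{align*}
By \eqref{error}, $|\int\psi\bR_\ba|$ obeys the same bound. This proves \eqref{atom}.

If $r/2\le s\le r$, then $\eta_r-\eta_s$ is a bounded multiple of an atom on $Q_r$. Hence \eqref{atom} bounds $|\bV^{(r)}(0)-\bV^{(s)}(0)|$. We sum this bound over the radii $2^{-k}r$. By \eqref{tilde}, $\sum_{k\ge0}\tilde\omega(2^{-k}r)\le2\int_0^r\tilde\omega(s)\,ds/s$ for every Dini function $\omega$, so the limit exists and \eqref{tele} holds.
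\end{proof}

By a \emph{Lebesgue point} we mean a common Lebesgue point, in the parabolic metric, of all $D^\beta\bu$ and $\bJ_\alpha$. Almost every point is of this kind, and at such a point $\bV_e^{(0)}=\bV_e$ for every $e$.

\begin{lemma}\label{apriori}
Suppose that at each $z\in Q_1$, \eqref{H} holds for some vector $e$ and all $s\le1$. Let $\bu$ solve \eqref{sys} in $Q_1$, with $D^\beta\bu\in L_\infty(Q_1)$ for $|\beta|\le m$. Then
\[
\sum_{|\beta|\le m}\|D^\beta\bu\|_{L_\infty(Q_{1/2})}\le NE_0,
\]
where $N=N(n,d,m,\nu,\Lambda,a)$ and
\[
E_0=\sum_{|\beta|\le m}\|D^\beta\bu\|_{L_1(Q_1)}+\sum_{|\alpha|\le m}\|\bff_\alpha\|_{L_\infty(Q_2)}+\int_0^1\tilde b(s)\frac{ds}s.
\]
\end{lemma}

\begin{proof}
Let $k=(2m+1)(d+2m)$, and let $X<\infty$ be the essential supremum of $(1-|z|)^k\sum_{|\beta|\le m}|D^\beta\bu(z)|$ over $Q_1$. At a Lebesgue point $z_0\in Q_1$, take $R=(1-|z_0|)/2$ and $r=\theta R^{2m+1}$, where $0<\theta\le1/2$. Then $\cK\le R^{-k}X+E_0$ in Lemma~\ref{aver}. We compare $\bV_e(z_0)$ with its average at scale $r$ by \eqref{tele}, and we do the same for the derivatives of order less than $m$ by \eqref{lip}. In view of \eqref{recover}, this gives
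\[
\sum_{|\beta|\le m}|D^\beta\bu(z_0)|\le Nr^{-d-2m}E_0+N\Big(\theta+\int_0^\theta\tilde a(s)\frac{ds}s\Big)(R^{-k}X+E_0).
\]
Multiply by $(2R)^k$ and note that $r^{-d-2m}=\theta^{-d-2m}R^{-k}$. For $\theta$ small enough we obtain $X\le NE_0+X/2$, and the lemma follows.
\end{proof}

We can now prove the local form of Theorem~\ref{thm1}. From here on, $a$ and $b$ are given by \eqref{ab}, and
\[
\Omega(r)=\int_0^r\big(E\tilde a(s)+\tilde b(s)\big)\frac{ds}s.
\]

\begin{prop}\label{local}
In the localized setting, let $\bu\in\cH^m_2(Q_4)$ solve \eqref{sys}. Then
\begin{equation}\label{loc1}
\sum_{|\beta|\le m}\|D^\beta\bu\|_{L_\infty(Q_{1/2})}+\langle\bu\rangle_{1/2;Q_{1/8}}\le NE,
\end{equation}
and $D^\beta\bu|_{\cQ_j}$, $|\beta|\le m$, extends continuously to $\overline{\cQ_j}\cap Q_{1/8}$. For $z_0,z_1\in Q_{1/8}$ with $|z_0-z_1|<1/16$,
\begin{equation}\label{loc2}
|\bV_{e(z_0)}(z_0)-\bV_{e(z_0)}(z_1)|\le N\Omega(|z_0-z_1|).
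\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. Boundedness.} For $0<\tau<1/2$, we replace every coefficient and datum $g$ by its mollification $g^{(\tau)}$. These functions are smooth on $\overline{Q_3}$, and \eqref{ell} is preserved. We claim that they satisfy \eqref{H} for $z\in Q_1$ and $s\le1$, with the same vectors $e$ and with $N\tilde a$, $N\tilde b$ in place of $a$, $b$.

Indeed, if $\bar g$ is a function of $e\cdot x$, then so is $\bar g^{(\tau)}$. Moreover,
\begin{align*}
\fint_{Q_s(z)}|(g-\bar g)^{(\tau)}|&\le N\fint_{Q_{2s}(z)}|g-\bar g|&&\text{if }s\ge\tau,\\
\operatorname*{osc}_{Q_s(z)}\,(g-\bar g)^{(\tau)}&\le N\frac s\tau\fint_{Q_{2\tau}(z)}|g-\bar g|&&\text{if }s<\tau.
\end{align*}
With $\rho=2\max\{s,\tau\}$, this and \eqref{tilde} give $\Theta_e(A^{(\tau)};z,s)\le Ns\,a(\rho)/\rho\le N\tilde a(s)$. The same argument applies to $\bff$, and the claim follows.

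Let $\bu_\tau$ solve the mollified system in $Q_3$, with $\bu_\tau-\bu$ having zero initial and lateral data. The difference $\bu_\tau-\bu$ solves the system with the mollified coefficients and the data
\[
\bff_\alpha^{(\tau)}-\bff_\alpha-(-1)^m\sum_{|\beta|\le m}\big((A^{\alpha\beta})^{(\tau)}-A^{\alpha\beta}\big)D^\beta\bu,
\]
which tend to zero in $L_2(Q_3)$. By \eqref{energy}, $D^\beta\bu_\tau\to D^\beta\bu$ in $L_2(Q_3)$ for $|\beta|\le m$. Since $\bu_\tau$ is smooth on $\overline{Q_1}$, Lemma~\ref{apriori} applies to it with a constant independent of $\tau$. By \eqref{tilde}, the corresponding quantity $E_0$ is at most $NE+o(1)$. Letting $\tau\to0$, we obtain the bound on the derivatives in \eqref{loc1}. Lemma~\ref{time} then gives the bound on $\langle\bu\rangle_{1/2}$ and the continuity of $D^\beta\bu$ for $|\beta|<m$.

\textbf{Step 2. The modulus of continuity.} Lemma~\ref{aver} now applies to $\bu$ at every point of $Q_{1/8}$ and for every admissible vector, with $R=1/4$ and $\cK\le NE$. The right-hand sides of \eqref{atom} and \eqref{tele} are then at most $N\Omega(r)$.

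Let $z_0\in Q_{1/8}$ be arbitrary, and let $z_1\in Q_{1/8}$ be a Lebesgue point with $0<r=|z_0-z_1|<1/16$. Put $e=e(z_0)$, and take $\hat e$ from Lemma~\ref{geom}(ii). We have
\begin{multline*}
|\bV_e^{(0)}(z_0)-\bV_e(z_1)|\le|\bV_e^{(0)}(z_0)-\bV_e^{(r)}(z_0)|\\
+|\bV_e^{(r)}(z_0)-\bV_e^{(r)}(z_1)|+|\bV_e^{(r)}(z_1)-\bV_e(z_1)|.
\end{multline*}
By \eqref{rotate}, replacing $e$ by $\hat e$ in the second or third term costs at most $NE\sigma(r)\le N\Omega(r)$. The first and third terms are thus bounded by \eqref{tele} at $z_0$ and $z_1$, respectively. For the second, let $z_*$ be the later of the two points. Then $\eta_r(\cdot-z_0)-\eta_r(\cdot-z_1)$ is a bounded multiple of an atom on $Q_{2r}(z_*)$, and \eqref{atom} applies at $z_*$. Since $\Omega(2r)\le2\Omega(r)$, we conclude that
\begin{equation}\label{leb}
|\bV_e^{(0)}(z_0)-\bV_e(z_1)|\le N\Omega(|z_0-z_1|).
\end{equation}

\textbf{Step 3. Piecewise continuity.} This step is qualitative. The graphs are disjoint and Lipschitz in the parabolic metric. Hence $|Q_r(z)\cap\cQ_j|\ge c|Q_r|$ for small $r$, locally uniformly in $z\in\overline{\cQ_j}\cap Q_1$. If $g$ is piecewise DMO, its averages over $Q_r(z)\cap\cQ_j$ and $Q_{r/2}(z)\cap\cQ_j$ therefore differ by at most $N\omega_g(r)$. These averages are continuous in $z$ and converge locally uniformly along $r=2^{-k}$. So $g|_{\cQ_j}$ has a representative that is continuous on $\overline{\cQ_j}\cap Q_1$. This applies to $A$ and $\bff$.

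By \eqref{leb}, $\bV_{e(z_0)}$ has an essential limit at $z_0$. By \eqref{recover} in the frame of $e(z_0)$, the function $D^m\bu|_{\cQ_j}$ then has an essential limit at each $z_0\in\overline{\cQ_j}\cap Q_{1/8}$. These limits define the required continuous extension. Each one-sided value of $\bV_{e(z_0)}$ at $z_0$ equals $\bV_{e(z_0)}^{(0)}(z_0)$, and \eqref{leb} extends to all $z_1$ by continuity within the subdomains. This proves \eqref{loc2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $p\ge2$. Then Proposition~\ref{local} applies after localization at any $z_0\in\cQ^\varepsilon$. We scale back, using \eqref{defE} and \eqref{tilde}. This gives the piecewise continuity and the $L_\infty$ bounds, as well as the remaining estimates for pairs of points at distance less than $\lambda/32$. For other pairs, the estimates follow from the $L_\infty$ bounds, because $\tilde\sigma(s)\ge s$ on $[0,1]$.

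Now let $p<2$. By Lemma~\ref{improve}, $D^\beta\bu\in L_{2,\mathrm{loc}}(\cQ)$ for $|\beta|\le m$. We may thus apply \eqref{loc1} and \eqref{defE} on every cylinder $Q_{4\lambda}(z)$ with $z\in\cQ^\varepsilon$, since its closure lies in $\cQ$. It follows that these derivatives are bounded on $\cQ^\varepsilon$, for every $\varepsilon$. In particular, $\bu\in\cH^m_2(\cQ^{\varepsilon/2})$, and the previous argument applies.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Taking $R=r^{1/(1+\mu)}$ in \eqref{sigma}, we get $\sigma(r)\le Nr^{\delta'}$. We may also take $\omega_A(r)=Nr^{\delta'}$ and $\omega_\bff(r)=N\cE_2r^{\delta'}$. Since $\delta'\le1/2$, the same bounds hold for $\tilde\sigma$, $\tilde\omega_A$, and $\tilde\omega_\bff$. Thus $\cE_1\le N\cE_2$, and Theorem~\ref{thm1} gives \eqref{main3} and the bound on $D^m\bu$.

It remains to prove the estimate in time. We localize at $z_0=(t_0,x_0)$ as in Section~\ref{sec3}. Since $\bu$ is bounded, it suffices to show that for $r<1/32$,
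\begin{equation}\label{goal}
|\bw(x_0)|\le N\cE_2r^{m+\delta'},\qquad\text{where }\bw=\bu(t_0,\cdot)-\bu(t_0-r^{2m},\cdot).
\end{equation}
By \eqref{loc2}, \eqref{lip}, \eqref{recover}, and the piecewise H\"older continuity of $A$ and $\bff$, on the part of each layer that lies in $\overline{Q_r(z_0)}$ we have
\begin{equation}\label{layerosc}
\operatorname{osc}D^m\bu+\sum_{|\alpha|=m}\operatorname{osc}\bJ_\alpha\le N\cE_2r^{\delta'}.
\end{equation}
We use \eqref{taylor} with $\beta=0$, and we choose $\chi$ with support in $\{y\in B_1:y_d>1/2,\ L|y'|<1/4\}$.

Consider the first term of \eqref{taylor}. If $(t_0,x)$ and $(t_0-r^{2m},x)$ lie in the same layer, with $x\in B_r(x_0)$, then $|D^m\bw(x)|\le N\cE_2r^{\delta'}$ by \eqref{layerosc}. Otherwise $|x_d-h_i(t_0,x')|\le Lr^{2m\gamma_0}$ for some $i$, and we still have $|D^m\bw(x)|\le N\cE_2$. Along a segment $x=x_0+\theta ry$ with $y\in\supp\chi$, the function $x_d-h_i(t_0,x')$ has $\theta$-derivative at least $r/4$. The second case therefore occurs on a set of $\theta$ of measure at most $Nr^{2m\gamma_0-1}\le Nr^{\delta'}$. Hence the first term is at most $N\cE_2r^{m+\delta'}$.

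In the second term of \eqref{taylor}, the summands with $|\alpha|<m$ are at most $N\cE_2r^{m+1}$. The sum over $|\alpha|=m$ does not depend on the frame, so we compute it in a frame with $e_d=e(z_0)$. Without changing the integrals, we may subtract from $\bJ_\ba=\bU$ the constant $\bU(z_0)$, and from each other $\bJ_\alpha$ any function of $x_d$. Now $|\bU-\bU(z_0)|\le N\cE_2r^{\delta'}$ in $Q_r(z_0)$ by \eqref{loc2}. Also $\Theta_{e(z_0)}(\bJ_\alpha;z_0,r)\le N\cE_2r^{\delta'}$ by \eqref{layerosc} and Lemma~\ref{geom}(i). The sum is thus at most $Nr^{-m}r^{2m}\cE_2r^{\delta'}$. This proves \eqref{goal}, and hence \eqref{main4}.\qed

\appendix
\section{}

Here we prove the integrability statement that was used for $p<2$. The proof relies on Theorem~\ref{thm1} only for $p=2$.

\begin{lemma}\label{improve}
Under the assumptions of Theorem~\ref{thm1}, every weak solution $\bu\in\cH^m_1(\cQ)$ satisfies $D^\beta\bu\in L_{2,\mathrm{loc}}(\cQ)$ for $|\beta|\le m$.
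\end{lemma}

\begin{proof}
The constants in this proof may depend on anything except $\bg$, $z$, $r$, and $k$. Let $\cP_1$ be the operator in \eqref{sys} with the terms $|\alpha|<m$ deleted. Then
\begin{equation}\label{P1}
\cP_1\bu=\sum_{|\alpha|\le m}D^\alpha\bh_\alpha,\qquad
\bh_\alpha=\begin{cases}\bff_\alpha,&|\alpha|=m,\\(-1)^{m+1}\bJ_\alpha,&|\alpha|<m.\end{cases}
\end{equation}
After time is reversed, $\cP_1^*$ satisfies the assumptions of Theorem~\ref{thm1}. Hence, if $\bphi\in\cH^m_2$ solves $\cP_1^*\bphi=0$ in $\hQ_r(z)\subset\cQ$ with $r\le1$, the rescaled estimate \eqref{main1} gives
\begin{equation}\label{adjlip}
\sum_{|\alpha|\le m}r^{|\alpha|}\|D^\alpha\bphi\|_{L_\infty(\hQ_{r/2}(z))}\le N\sum_{|\alpha|\le m}r^{|\alpha|}\Big(\fint_{\hQ_r(z)}|D^\alpha\bphi|^2\Big)^{1/2}.
\end{equation}

Fix small cylinders $S'\Subset S\Subset\cQ$ and a cutoff $\zeta\in C_0^\infty(S)$ equal to $1$ near $\overline{S'}$. For $\bg=(\bg_\beta)_{|\beta|\le m}\in C_0^\infty(S')$, let $\bphi$ solve $\cP_1^*\bphi=\sum_\beta(-1)^{|\beta|}D^\beta\bg_\beta$ in $S$, with zero lateral and terminal data. By Theorem~\ref{thm1}, the derivatives $D^\alpha\bphi$, $|\alpha|\le m$, are locally bounded. They are continuous for $|\alpha|<m$ by Lemma~\ref{time}. By \eqref{energy} and \eqref{adjlip},
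\begin{equation}\label{far}
\|D^\alpha\bphi\|_{L_2(S)}+\|D^\alpha\bphi\|_{L_\infty(\supp\nabla_{t,x}\zeta)}\le N\|\bg\|_{L_2},\qquad|\alpha|\le m.
\end{equation}

Choose $r_0$ such that $\hQ_{r_0}(z)\subset S$ for all $z\in\supp\zeta$, and let $r_k=2^{-k}r_0$. We claim that
\begin{equation}\label{potential}
|D^\alpha\bphi(z)|\le N\|\bg\|_{L_2}+N\sum_{k\ge0}r_k\Big(\fint_{\hQ_{r_k}(z)}|\bg|^2\Big)^{1/2}\quad\text{for }|\alpha|<m,\ z\in\supp\zeta.
\end{equation}
Split $\bg$ into its restrictions to $S\setminus\hQ_{r_0}(z)$, to the shells $\hQ_{r_k}(z)\setminus\hQ_{r_{k+1}}(z)$ with $0\le k<j$, and to $\hQ_{r_j}(z)$. Split $\bphi$ accordingly, and average $|D^\alpha\bphi|$ over $\hQ_{r_{j+1}}(z)$. By \eqref{energy} and \eqref{adjlip}, the outer piece and the shells contribute at most the corresponding terms of \eqref{potential}. By \eqref{energy}, the innermost piece contributes $O(r_j\|\bg\|_{L_\infty})$. Letting $j\to\infty$ proves the claim.

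Now let $2\le q_1<q_2\le\infty$ with $(d+2m)(1/q_1-1/q_2)\le1/2$. By Young's convolution inequality applied to $|\bg|^2$, the $k$th term of the series in \eqref{potential} has $L_{q_2}$ norm at most $Nr_k^{1/2}\|\bg\|_{L_{q_1}}$. Thus
\begin{equation}\label{gain}
\|D^\alpha\bphi\|_{L_{q_2}(\supp\zeta)}\le N\|\bg\|_{L_{q_1}},\qquad|\alpha|<m.
\end{equation}

We test \eqref{P1} with $\zeta\bphi$. This is justified by mollifying $\zeta\bphi$, since its spatial derivatives up to order $m$ are bounded, and its time derivative is a sum of derivatives of order at most $m$ of bounded, compactly supported functions. We use \eqref{far} for the terms that contain a derivative of $\zeta$ and for the terms with $\bh_\alpha$, $|\alpha|=m$. We use \eqref{gain} for the others. The result is
\[
\Big|\sum_{|\beta|\le m}\int D^\beta\bu\cdot\bg_\beta\Big|\le N\Big(1+\sum_{|\alpha|<m}\|\bh_\alpha\|_{L_{q_2'}(S)}\Big)\|\bg\|_{L_{q_1}},
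\]
where the prime denotes the conjugate exponent. Consequently, if all $D^\beta\bu$, $|\beta|\le m$, are locally in $L_{q_2'}$, then they are locally in $L_{q_1'}$. Starting from $q_2=\infty$, we reach $q_1=2$ in finitely many steps.
\end{proof}

\end{document}
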